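# Static stellar dynamic models of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which mass distributions are limits of static solutions of the gravitational Vlasov–Poisson system, and show that for measure-valued solutions there is no restriction. Every compactly supported mass distribution in $\mathbb R^3$ is a weak limit of static solutions which consist of finitely many point masses and a collisionless gas of vanishing mass, collisions with the point masses being regularized in the usual way. If the distribution lies in a plane, neither point masses nor collisions are needed: it is a limit of compactly supported weak solutions of finite energy, made of polytropic galaxies and flat streams. In particular, galaxies can remain at rest far from each other. The solutions come from a convex action principle.

## 1 Introduction

In stellar dynamics a galaxy in equilibrium is modelled by a phase space density $f=f(x,v)\ge0$, $x,v\in\mathbb R^3$, which solves the time independent Vlasov–Poisson system
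$$
v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,\qquad U(x)=-\int\frac{\rho(y)}{|x-y|}\,dy,\qquad \rho=\int f\,dv .
$$
We call a solution *static* if $f$ is even in $v$, so that there is no mean flow.

By a theorem of Lichtenstein [Li], a static selfgravitating fluid is spherically symmetric. Rein [R1] showed that collisionless matter behaves differently, by deforming spherical steady states from [BFH] into static, axially symmetric ones. His result has been extended to further classes of rotating galaxies [SW1, SW2] and to general relativity [AKR1, AKR2]; see [AA] for a survey. In these works $f$ depends on the energy and on one component of the angular momentum. In the Newtonian case such an ansatz forces a plane of symmetry in addition to the axis [AES].

Triaxial equilibria have been computed numerically since the work of Schwarzschild [S]. Campos, del Pino and Dolbeault [CPD] constructed uniformly rotating solutions by placing small polytropes near a relative equilibrium of the $N$-body problem. There the centrifugal force keeps the bodies apart and dictates their positions. Two bodies at rest cannot be separated by an empty slab; see [BS] for the relativistic version of this fact.

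This leaves open what remains of Lichtenstein's theorem. Is there any restriction on the shape of a static galaxy which is stable under weak limits? We show that there is none if $f$ is allowed to be a measure.

- Every mass distribution in $\mathbb R^3$ is a limit of static solutions with point masses (Theorem 1).
- Every mass distribution in a plane is a limit of static weak solutions of finite energy (Theorem 2).

We know of no earlier result in which the shape can be prescribed. Our solutions are not classical. In Theorem 1 the gas particles collide with the point masses and are reflected. In Theorem 2 an arbitrarily small part of the mass is concentrated on the plane, as in the flat galaxies of [R2, FRS]. Whether $f$ can be taken to be a bounded function remains open.

The mechanism is the following. We approximate the given distribution by small dense bodies. A fast particle which swings around one body, travels to another and swings around that one pushes the two apart. A stream of such particles with speed $V$ needs only a mass of order $V^{-2}$ to balance the attraction of the bodies. The orbits in question are the high energy periodic orbits of the $N$-centre problem [KK, K].

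The difficulty is to obtain an exact solution, since these orbits are unstable and the field of the stream on itself is not a small perturbation. We therefore describe the stream by a measure on paths and minimize its action. The Lagrangian is kinetic *minus* potential energy, so Newtonian attraction enters as a positive definite quadratic form. The problem is thus convex, and the convexity also yields the regularity of the density.

Action minimizing measures go back to Brenier [B] and Mather [M]. Loeper [Lo] used this convexity, and its regularizing effect, for the time dependent Euler–Poisson system. Our way of locating the point masses resembles the energy method for frameworks in [C], and we treat the polytropes as in [R1, CPD].

In Section 2 we state the results, set up the variational problem, and derive the theorems from two propositions. These are proved in Section 3, where we locate the minimizing paths, and in Section 4, where we show that minimizers solve the Vlasov equation.

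## 2 The main results

A *mass distribution* is a nonzero, finite, positive measure $\kappa$ on $\mathbb R^3$ with compact support, and $|\kappa|$ is its mass. We metrize weak convergence by
$$
d(\kappa,\kappa'):=\sup\Bigl\{\int\psi\,d(\kappa-\kappa')\ \Big|\ |\psi|\le1,\ |\nabla\psi|\le1\Bigr\}.
$$
We write
$$
\phi_\kappa(x):=\int\frac{d\kappa(y)}{|x-y|},\qquad D(\kappa,\kappa'):=\int\phi_\kappa\,d\kappa',\qquad D(\kappa):=D(\kappa,\kappa).
$$
For differences of measures of finite energy, $D(\kappa)=(2\pi^2)^{-1}\int|\hat\kappa(k)|^2|k|^{-2}dk$. The plane $\{x_3=0\}$ is denoted by $\Pi$, and $B_r(x)$ is an open ball. For a measure $f$ on phase space the Vlasov equation reads
$$
\int\bigl(v\cdot\nabla_x\psi-\nabla U\cdot\nabla_v\psi\bigr)\,df=0. \tag{2.1}
$$

**Theorem 1.** *Let $\rho_0$ be a mass distribution and $\epsilon>0$. There exist masses $m_1,\dots,m_N>0$, points $x_1,\dots,x_N$, and a finite positive measure $f$ on $O\times\mathbb R^3$, where $O:=\mathbb R^3\setminus\{x_1,\dots,x_N\}$, with the following properties. Here $\rho_f$ is the spatial density of $f$, $\rho:=\rho_f+\sum m_i\delta_{x_i}$, and $U:=-\phi_\rho$.*

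(i) *$d(\rho,\rho_0)<\epsilon$ and $|\rho_f|<\epsilon$. The measure $f$ is even in $v$ and has finite kinetic energy. The density $\rho_f\in L^2_{loc}(O)$ has bounded support, and $D(\rho_f,\rho)<\infty$.*

(ii) *Equation (2.1) holds for all $\psi\in C^1_c(O\times\mathbb R^3)$. The measure $f$ is a superposition of periodic solutions of $\ddot x=-\nabla U(x)$, each of which runs back and forth between two of the point masses.*

(iii) *The point masses are in equilibrium: for every smooth vector field $\xi$ on $\mathbb R^3$,*
$$
\int v\cdot D\xi(x)\,v\,df=\frac12\iint_{x\ne y}\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}\,d\rho(x)\,d\rho(y). \tag{2.2}
$$

In (ii) a particle which hits a point mass returns along its own path, as in Levi-Civita's regularization of binary collisions [LC]. Equation (2.2) is the local conservation of momentum on all of $\mathbb R^3$. For a gas which stays away from $x_i$ it reduces there to the usual condition that $\nabla(U+m_i/|x-x_i|)$ vanish at $x_i$.

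By a *static solution of finite energy* we mean a finite positive measure $f$ on $\mathbb R^6$, compactly supported and even in $v$, whose spatial density $\rho$ has the following properties: $D(\rho)<\infty$, the field
$$
\nabla U(x):=\lim_{r\to0}\int_{|x-y|>r}\frac{x-y}{|x-y|^3}\,d\rho(y)
$$
exists $\rho$-a.e. and lies in $L^1(\rho)$, and (2.1) holds for all $\psi\in C^1(\mathbb R^6)$.

**Theorem 2.** *Let $\rho_0$ be a mass distribution supported in $\Pi$, and let $\epsilon>0$. There exists a static solution of finite energy $f=f_1+\dots+f_N+f_s$ with $d(\rho,\rho_0)<\epsilon$ such that:*

(i) *The $f_i\in C^1_c(\mathbb R^6)$ are supported over disjoint balls, on which they are polytropes $c_i\,(E_i-\frac12|v|^2-U)_+^2$.*

(ii) *The stream $f_s$ has mass less than $\epsilon$. It is a superposition of periodic orbits in $\Pi$ which avoid these balls, and its surface density lies in $H^{1/2}(\Pi)$.*

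We now set up the variational problem, which contains a large parameter $V$. Let $Z$ be $\mathbb R^3$ or $\Pi$. A *path* is a curve $\gamma\in H^1([0,T];Z)$ with a free duration $T=T(\gamma)>0$. Paths converge if their durations converge and the curves, rescaled to $[0,1]$, converge uniformly. Put
$$
K(\gamma):=\frac12\int_0^T\bigl(|\dot\gamma|^2+V^2\bigr)\,dt\ \ge\ \max\Bigl\{V\,\mathrm{length}(\gamma),\ \frac12V^2T\Bigr\}.
$$
A measure $\mu$ on paths induces a measure $f_\mu$ on phase space by
$$
\int\psi\,df_\mu:=\frac12\iint_0^T\bigl(\psi(\gamma,\dot\gamma)+\psi(\gamma,-\dot\gamma)\bigr)\,dt\,d\mu(\gamma),
$$
and we denote its spatial density by $\rho_\mu$. For a given background $\sigma$ the action is
$$
\mathcal A(\mu):=\int K\,d\mu+D(\sigma,\rho_\mu)+\frac12D(\rho_\mu).
$$

Let $m_i>0$, and let $x_1,\dots,x_N\in Z$ be points no three of which are collinear. Put $r_{jk}:=|x_j-x_k|$ and $n_{jk}:=(x_j-x_k)/r_{jk}$. We consider two cases.

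*Case I.* Here $Z=\mathbb R^3$ and $\sigma=\sum m_i\delta_{x_i}$. The index $\alpha$ runs over the pairs $j<k$. The class $\Lambda_\alpha$ consists of the paths from $x_j$ to $x_k$, and $P_\alpha:=r_{jk}$.

*Case II.* Here $Z=\Pi$. The index $\alpha$ runs over a set of triangles with vertices among the $x_i$, and $P_\alpha$ is the perimeter. Let $b:=\beta V^{-2}$, where $\beta>0$ is fixed in Section 3. The class $\Lambda_\alpha$ consists of the closed paths which avoid all $B_b(x_i)$ and have nonzero winding number about each vertex of $\alpha$.

The background in Case II is $\sigma=\sum\sigma_i$, where $\sigma_i\ge0$ is supported in $\overline{B_{2\delta}(x_i)}$, is symmetric under reflection in $\Pi$, and satisfies $\bigl||\sigma_i|-m_i\bigr|\le\delta$. These backgrounds form a convex, weakly compact set $\mathcal S$. We choose $\delta$ after $V$, so small that $4\delta<b$ and
$$
\Bigl|\frac{|x-x_i|}{m_i}\,\phi_{\sigma_i}(x)-1\Bigr|\le V^{-2}\quad\text{for }|x-x_i|\ge b. \tag{2.3}
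$$

In both cases $K\ge VP_\alpha$ on $\Lambda_\alpha$; in Case II this holds because the convex hull of the path contains the triangle. Given weights $w_\alpha>0$, we call $\mu=\sum\mu_\alpha$ *admissible* if each $\mu_\alpha$ is a positive measure on $\Lambda_\alpha$ of mass $w_\alpha/V$.

Constants $C$ are independent of $V$, $\delta$ and $\sigma$. They are locally uniform in the weights and, in Case I, in the points $x_i$.

A single path has infinite self-energy, so we have to spread competitors out.

**Lemma 2.1.** *Let $\chi(s):=(s(1-s))^{2/3}$. For a path $\gamma$ and $r>0$ let $\nu$ be the distribution of the paths $\gamma(t)+\chi(t/T)h$, where $h$ is uniformly distributed in the ball of radius $r$ in $Z$. Then*
$$
\int K\,d\nu\le K(\gamma)+Cr^2/T,\qquad \phi_{\rho_\nu}\le CT/r\ \text{ on }\mathbb R^3 .
$$
*If $\kappa$ is a mass distribution and $\int\phi_\kappa(\gamma)\,dt$ is finite, then $D(\kappa,\rho_\nu)$ tends to this integral as $r\to0$.*

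**Proof:** The first estimate holds because $\chi'\in L^2$ and the term linear in $h$ has mean zero. For $x\in\mathbb R^3$ the mean of $1/|x-h|$ is at most $C\min(1/r,1/|x|)$. Since $1/\chi\in L^1$, this gives the second estimate. The last assertion follows by dominated convergence. $\bullet$

**Lemma 2.2.** *For large $V$ the action has an admissible minimizer $\mu$, and $\rho_\mu$ is unique. Put $\phi:=\phi_\sigma+\phi_{\rho_\mu}$ and $A(\gamma):=K(\gamma)+\int_0^T\phi(\gamma)\,dt$.*

(a) *$\mathcal A(\mu)\le\sum w_\alpha P_\alpha+C/V$, $\ D(\rho_\mu)\le C/V$, and $|\rho_\mu|\le C/V^2$.*

(b) *$\mathcal A(\mu')-\mathcal A(\mu)\ge\frac12D(\rho_{\mu'}-\rho_\mu)$ for all admissible $\mu'$ of finite action.*

(c) *For $\mu_\alpha$-a.e. $\gamma$ we have $A(\gamma)\le VP_\alpha+C$, and $A(\gamma)\le A(\gamma')$ for all $\gamma'\in\Lambda_\alpha$. In Case II we require here that $|\gamma'-x_i|>b$ for all $i$.*

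(d) *In Case II, $\rho_\mu$ depends weakly continuously on $(w,\sigma)$.*

**Proof:** In Case I let $\gamma_\alpha$ be the segment from $x_j$ to $x_k$. In Case II let it be the boundary of the triangle, dilated about its incentre by a factor $1+C/V$ so as to have distance $2/V$ from the triangle. We traverse $\gamma_\alpha$ with speed $V$ and apply Lemma 2.1 with $r=1/V$. This gives a probability measure $\nu_\alpha$ on $\Lambda_\alpha$ with
$$
\int K\,d\nu_\alpha\le VP_\alpha+C,\qquad \phi_{\rho_{\nu_\alpha}}\le C. \tag{2.4}
$$
Hence $\sum w_\alpha\nu_\alpha/V$ has action at most $\sum w_\alpha P_\alpha+C/V$.

The sublevel sets of $K$ in $\Lambda_\alpha$ are compact. Indeed, $P_\alpha^2/(2K)\le T\le2K/V^2$, and the rescaled curves are bounded in $H^1$. Minimizing sequences are therefore tight. The action consists of integrals of nonnegative, lower semicontinuous functions against $\mu$ and $\mu\otimes\mu$, so a minimizer exists. The lower bounds on $K$ give (a).

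For admissible $\mu'$ of finite action and $0\le s\le1$,
$$
\mathcal A\bigl(\mu+s(\mu'-\mu)\bigr)=\mathcal A(\mu)+s\int A\,d(\mu'-\mu)+\frac{s^2}2D(\rho_{\mu'}-\rho_\mu).
$$
Thus $\int A\,d(\mu'-\mu)\ge0$. Taking $s=1$ we obtain (b) and the uniqueness of $\rho_\mu$.

Let $c_\alpha$ be the infimum of $\int A\,d\nu$ over the probability measures $\nu$ on $\Lambda_\alpha$ of finite action. We may replace the restriction of $\mu_\alpha$ to any Borel set $S$ by $\mu_\alpha(S)\,\nu$. Hence $A\le c_\alpha$ holds $\mu_\alpha$-a.e. By (2.4), $c_\alpha\le VP_\alpha+C$. Lemma 2.1, applied to $\gamma'$ with $r\to0$, gives $c_\alpha\le A(\gamma')$. This proves (c).

If $(w,\sigma)$ converges, then $\phi_\sigma$ converges uniformly outside the balls $B_b(x_i)$. Competitors can be adapted to the varying weights by rescaling their components. Hence limit points of minimizers are minimizers. By (c) their paths have uniformly bounded duration and length, so (d) follows from uniqueness. $\bullet$

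The next two lemmas are needed only for Theorem 2. The first one decomposes the attraction of the bodies into triangles. For weights $w$ let $W_{jk}(w)$ be the sum of the $w_\alpha$ over the triangles with side $\{j,k\}$.

**Lemma 2.3.** *Every mass distribution in $\Pi$ can be approximated by measures $\sum m_i\delta_{x_i}$ with $x_i\in\Pi$, no three collinear, for which the following holds. There is a set of triangles with weights $w^0_\alpha>0$ such that*
$$
W_{jk}(w^0)=m_jm_k/r_{jk}^2\quad\text{for all } j<k,
$$
*and the linear map $w\mapsto(W_{jk}(w))_{j<k}$ is onto.*

**Proof:** Approximate the distribution by finitely many atoms, at least two. Replace each atom by a cluster of three equal masses at the vertices of an equilateral triangle of side $\eta$, in general position. We use all triangles which lie in the union of two clusters.

The 20 triangles on six points span the space of functions on the 15 edges. To see this, let a function on the edges have sum zero on each triangle. Combining the four triangles on four points shows that it takes equal values on disjoint edges. Any two edges are disjoint from a third, so the function is constant and hence zero. This proves surjectivity.

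Fix two clusters. On the nine edges between them, $m_jm_k/r_{jk}^2=g+O(\eta)$ for some $g>0$ independent of $\eta$. Give the weight $g/4$ to each of the 18 triangles which meet both clusters. This produces $g$ on those nine edges and $3g/4$ on the six others. A change of the 20 weights by $O(\eta)$ makes the nine values exact and keeps the other six.

Do this for all pairs of clusters. On the three edges of a cluster the values still missing are then equal and of order $\eta^{-2}$. We add this amount to the weight of the cluster's own triangle. For small $\eta$ all weights are positive. $\bullet$

**Lemma 2.4.** *Let $m,b,M>0$ and $x_0\in\Pi$. Let $\psi$ be harmonic on $B_{b/2}(x_0)$, symmetric under reflection in $\Pi$, and such that $|\nabla\psi|\le M$. If $\delta$ is sufficiently small in terms of $m,b,M$, there is a density $\sigma[\psi]\in C^1_c(B_{2\delta}(x_0))$ with the same symmetry, which depends continuously on $\psi$ in the supremum norm, has mass $m+O(\delta^2)$, and satisfies*
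$$
\sigma=c\,\bigl(E+\phi_\sigma+\psi-a\cdot x\bigr)_+^{7/2}\quad\text{on }B_{2\delta}(x_0) \tag{2.5}
$$
*for some $c>0$, $E\in\mathbb R$, $a\in\mathbb R^3$. For every infinitesimal isometry $\xi$ of $\mathbb R^3$,*
$$
\int\xi\cdot\nabla\psi\,d\sigma=|\sigma|\;a\cdot\xi(x_0). \tag{2.6}
$$

**Proof:** Let $p=7/2$. Since $p<5$, the Lane–Emden equation provides a radial, decreasing function $u_0=\phi_{\sigma_0}$ with $\sigma_0=(u_0-1)_+^p$, where the support of $\sigma_0$ is a ball of radius $R_0$; cf. [BFH].

We measure lengths in units of $\lambda:=\delta/R_0$ and potentials in units of $m/(|\sigma_0|\lambda)$. Then $\psi-\psi(x_0)$ becomes a function $\hat\psi=O(\delta^2)$ on $B:=\overline{B_{2R_0}(0)}$. We solve
$$
u=\phi_{\hat\sigma},\qquad \int y\,\hat\sigma\,dy=0,\qquad\text{where }\ \hat\sigma:=(u+\hat\psi-\hat a\cdot y-1)_+^p\,\mathbf 1_B,
$$
for $(u,\hat a)\in C(B)\times\mathbb R^3$ near $(u_0,0)$. The linearization at $\hat\psi=0$ is Fredholm of index zero. With $q:=p(u_0-1)_+^{p-1}$, its kernel consists of the pairs $(u,\hat a)$ such that
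$$
u=\phi_{q(u-\hat a\cdot y)},\qquad\int y\,q\,(u-\hat a\cdot y)\,dy=0 .
$$
Test the first equation with $q\,\partial_ju_0=\partial_j\sigma_0$, whose potential is $\partial_ju_0$. This gives $\hat a=0$.

Now expand $u=\phi_{qu}$ in spherical harmonics. A radial component is a multiple of $\frac2{p-1}(u_0-1)+ru_0'$. This function does not decay at infinity, so the component vanishes. A component of degree $l\ge1$ satisfies
$$
u_l(r)=\frac{4\pi}{2l+1}\int_0^{R_0}\frac{\min(r,s)^l}{\max(r,s)^{l+1}}\,q(s)\,u_l(s)\,s^2\,ds .
$$
For $l=1$ the solutions are the multiples of the positive function $-u_0'$. For $l\ge2$ the kernel is at most $3/(2l+1)$ times the kernel for $l=1$. Hence the finite number $\sup_{0<r\le R_0}|u_l|/|u_0'|$ is zero. Thus $u$ is a combination of the $\partial_ju_0$, and the second equation gives $u=0$.

The implicit function theorem now yields a locally unique, and hence symmetric, solution $(u,\hat a)=(u_0,0)+O(\delta^2)$. The density $\hat\sigma$ vanishes near $\partial B$. Scaling back we obtain (2.5).

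By (2.5), $\sigma\nabla(\phi_\sigma+\psi-a\cdot x)$ is the gradient of a compactly supported function. We multiply by $\xi$ and integrate. The self-interaction vanishes and the centre of mass is $x_0$, so (2.6) follows. $\bullet$

In the following two proofs we use Propositions 3.1 and 4.1.

**Proof of Theorem 1:** We may assume that $\rho_0=\sum m_i\delta_{x_i^0}$, with $N\ge2$ and no three of the points collinear. We are in Case I and choose $w_{jk}:=m_jm_k/(r^0_{jk})^2$. We minimize
$$
\mathcal B(x,\mu):=\sum_{j<k}\frac{m_jm_k}{r_{jk}}+\mathcal A(\mu)
$$
over the positions $x=(x_1,\dots,x_N)$ as well as over the measures $\mu$ admissible for these positions. We have
$$
\mathcal B(x,\mu)\ge H(x):=\sum_{j<k}\Bigl(\frac{m_jm_k}{r_{jk}}+w_{jk}r_{jk}\Bigr),\qquad \inf\mathcal B\le H(x^0)+\frac CV,
$$
the second inequality by Lemma 2.2 (a).

Each term of $H$ has its unique minimum at $r_{jk}=r^0_{jk}$ and tends to infinity as $r_{jk}\to0$ or $r_{jk}\to\infty$. We fix $x_1$ by a translation. The compactness argument of Lemma 2.2 then gives a minimizer $(x,\mu)$, since $D(\sigma,\rho_\mu)$ is lower semicontinuous in $(x,\mu)$. Moreover, $r_{jk}\to r^0_{jk}$ as $V\to\infty$. After an isometry we thus have $x\to x^0$.

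For these positions $\mu$ minimizes $\mathcal A$. We put $f:=f_\mu$ and take $V$ large. Then (i) and (ii) follow from Lemma 2.2 and Propositions 3.1 and 4.1.

To prove (iii) we move the points and the paths by the map $\mathrm{id}+h\xi$. This preserves admissibility, and $\mathcal B$ becomes
$$
\frac12\int\bigl(|v+hD\xi(x)v|^2+V^2\bigr)\,df+\frac12\iint_{x\ne y}\frac{d\rho(x)\,d\rho(y)}{|x-y+h(\xi(x)-\xi(y))|}.
$$
For small $h$ the derivative of the last integrand is bounded by a multiple of $1/|x-y|$, so we may differentiate under the integral. The derivative at $h=0$ vanishes, and this is (2.2). $\bullet$

**Proof of Theorem 2:** We may assume that $\rho_0=\sum m_i\delta_{x_i}$ is as in Lemma 2.3. We are in Case II. The positions now stay fixed, and we adjust the weights.

Let $\mathcal E\subset\Pi^N$ consist of the vectors $(\xi(x_i))_i$, where $\xi$ is an infinitesimal isometry of $\Pi$. Let $Q$ be the orthogonal projection onto $\mathcal E^\perp$. Define a linear map $L$ from weights to $\Pi^N$ by
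$$
Lw\cdot e:=\sum_{j<k}W_{jk}(w)\;n_{jk}\cdot(e_j-e_k),\qquad e\in\Pi^N .
$$
Since the points are not collinear, all the numbers $n_{jk}\cdot(e_j-e_k)$ vanish if and only if $e\in\mathcal E$. By Lemma 2.3 the range of $L$ is therefore $\mathcal E^\perp$. Let $S$ be a linear right inverse of $L$, and put
$$
\mathcal W:=\{w^0+Sy\mid y\in\mathcal E^\perp,\ |y|\le r_0\},
$$
with $r_0>0$ so small that all these weights are positive.

For $(w,\sigma)\in\mathcal W\times\mathcal S$ let $\mu$ be a minimizer. The external potential and the net force on the $i$-th body are
$$
\psi_i:=\phi_{\rho_\mu}+\sum_{k\ne i}\phi_{\sigma_k},\qquad R_i:=\int\nabla\psi_i\,d\sigma_i\in\Pi .
$$
We claim that, uniformly in $(w,\sigma)$,
$$
R=L(w-w^0)+o(1)\quad\text{as }V\to\infty. \tag{2.7}
$$

By Lemma 2.3 the other bodies contribute $-Lw^0+o(1)$ to $R$. For the contribution of the stream let $e\in\Pi^N$, and choose a smooth $\xi:\Pi\to\Pi$ which equals $e_i$ on a fixed neighbourhood of $x_i$. Then
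$$
\sum_ie_i\cdot\int\nabla\phi_{\rho_\mu}\,d\sigma_i=-\sum_i\int e_i\cdot\nabla\phi_{\sigma_i}\,d\rho_\mu=-\int\xi\cdot\nabla\phi_\sigma\,d\rho_\mu+O(|\rho_\mu|).
$$
By (4.1) and Lemma 2.2 (a) this equals $\int v\cdot D\xi\,v\,df_\mu+o(1)$. By Proposition 3.1 (b) it equals $Lw\cdot e+o(1)$. This proves (2.7).

Fix $V$ large. The $\psi_i$ satisfy the assumptions of Lemma 2.4 with a bound $M$ independent of $\delta$. For small $\delta$, by (2.7) and Lemmas 2.2 (d) and 2.4,
$$
(w,\sigma)\mapsto\Bigl(w-SQR,\ \sum_i\sigma[\psi_i]\Bigr)
$$
is a continuous map of $\mathcal W\times\mathcal S$ into itself. By the Schauder–Tychonoff theorem it has a fixed point. There $QR=0$, that is, $R\in\mathcal E$.

Let $\xi$ be an infinitesimal isometry of $\Pi$, extended to $\mathbb R^3$ independently of $x_3$. At the fixed point (2.6) applies, and the interactions between the bodies cancel in pairs. Hence
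$$
\sum_iR_i\cdot\xi(x_i)=\sum_i\int\xi\cdot\nabla\psi_i\,d\sigma_i=-\int\xi\cdot\nabla\phi_\sigma\,d\rho_\mu ,
$$
and the right hand side vanishes by (4.1). So also $R\in\mathcal E^\perp$, and $R=0$. By (2.6) the vector $a$ in (2.5) vanishes for each body.

With $U:=-\phi_\sigma-\phi_{\rho_\mu}$ we thus have $\sigma_i=c\,(E_i-U)_+^{7/2}$ on $B_{2\delta}(x_i)$. This is the spatial density of a polytrope $f_i$ as in (i). Since $U$ is $C^2$ on that ball and $\sigma_i$ vanishes near its boundary, $f_i$ solves the Vlasov equation classically. By Propositions 3.1 and 4.1, $f_s:=f_\mu$ has the properties in (ii) and solves (2.1) with the same potential. Finally, $d(\rho,\rho_0)\le C(\delta+V^{-2})$. $\bullet$

**Remark:**

(a) One may take for $\rho_0$ a spiral, a bar, or several bodies far apart, and in Theorem 1 also a knot or a solid triaxial ellipsoid. If $\rho_0$ has no symmetry, then by compactness neither has $\rho$ for small $\epsilon$. In Theorem 2 the same holds up to the reflection in $\Pi$.

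(b) Some concentration of mass is unavoidable. Consider static solutions supported over a fixed ball, with $\rho$ bounded in $L^p$ for some $p>3$. Then $\nabla U$ is bounded, and (2.1) with $\psi=|v|^2\,x\cdot v$ bounds $\int|v|^4df$. Suppose that the densities converge to a limit with two parts separated by an empty slab. Take a field $\xi$ normal to the slab which increases across it and is constant on either side. The left hand side of (2.2) then tends to zero, while the right hand side does not.

(c) A closed path in $\mathbb R^3$ cannot be a strict minimizer among its translates, because $\phi$ is superharmonic. This is why we use collisions in Theorem 1 and a plane of symmetry in Theorem 2. We do not know whether the point masses can be avoided for general $\rho_0$.

(d) The particles in the streams have the positive energy $V^2/2$, although they never escape. We do not expect these equilibria to be stable.

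## 3 The location of the minimizing paths

Before we can vary the paths freely we must know that they keep away from the bodies.

**Proposition 3.1.** *There is $\beta>0$ such that for large $V$ every minimizer $\mu$ has the following properties.*

(a) *Almost every path in $\Lambda_\alpha$ stays within distance $CV^{-1/2}$ of the corresponding segment or boundary of a triangle. In Case I it meets the points $x_i$ only at its ends. In Case II it satisfies $|\gamma-x_i|>2b$ for all $i$.*

(b) *In Case II, for every smooth $\xi:\Pi\to\Pi$,*
$$
\int v\cdot D\xi\,v\,df_\mu=\sum_{j<k}W_{jk}(w)\;n_{jk}\cdot\bigl(\xi(x_j)-\xi(x_k)\bigr)+O(V^{-1/2}).
$$

Throughout this section $\gamma\in\Lambda_\alpha$ is a path with the properties in Lemma 2.2 (c).

Case I is immediate. The length of $\gamma$ is at most $P_\alpha+C/V$. So $\gamma$ stays within $CV^{-1/2}$ of the segment and misses the other points. If it met one of its own end points at an interior time, we could discard a piece and lower $A$.

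We turn to Case II. Let $z_1,z_2,z_3$ be the vertices of $\alpha$, with indices modulo 3, and let $\omega_j$ be the unit vector along the outward bisector at $z_j$. Since the winding numbers are nonzero, there are times $t_j$ with
$$
\gamma(t_j)=y_j=z_j+s_j\omega_j,\qquad s_j>0.
$$
We number the vertices so that these times are in cyclic order. Let $\tau_j$ be the unit vector from $z_j$ towards $z_{j+1}$, and put $\tau(t):=\tau_j$ on $[t_j,t_{j+1}]$.

**Assertion 1:** *For any such choice of the $t_j$ we have $\int|\dot\gamma-V\tau|^2dt\le C$ and $s_j\le C/V$.*

**Proof:** The vector $\tau_{j-1}-\tau_j$ is a positive multiple of $\omega_j$. Hence
$$
\int\dot\gamma\cdot\tau\,dt=\sum_j\tau_j\cdot(y_{j+1}-y_j)=P_\alpha+\sum_js_j|\tau_{j-1}-\tau_j| .
$$
Completing the square we find that
$$
\frac12\int|\dot\gamma-V\tau|^2dt+V\sum_js_j|\tau_{j-1}-\tau_j|=K(\gamma)-VP_\alpha\le C.\qquad\bullet
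$$

By the Cauchy–Schwarz inequality it follows that
$$
|\gamma(t)-z_j-V(t-t_j)\tau_j|\le C\sqrt{t-t_j}+C/V,\qquad t_j\le t\le t_{j+1}, \tag{3.1}
$$
and the analogous estimate holds backwards from $t_{j+1}$. Since $T\le C/V$, the path stays within $CV^{-1/2}$ of the boundary of the triangle. In particular it stays away from all the $x_i$ which are not vertices.

**Assertion 2:** *Part (b) holds.*

**Proof:** Write the first factor $\dot\gamma$ below as $V\tau+(\dot\gamma-V\tau)$. Since $\int|\dot\gamma|^2dt\le CV$, Assertion 1 gives
$$
\int\dot\gamma\cdot D\xi(\gamma)\,\dot\gamma\,dt=V\sum_j\tau_j\cdot\bigl(\xi(y_{j+1})-\xi(y_j)\bigr)+O(V^{1/2}).
$$
Now use $|y_j-z_j|\le C/V$ and integrate against $\mu_\alpha$, which has mass $w_\alpha/V$. $\bullet$

**Assertion 3:** *If $\beta$ is small and $V$ is large, then $|\gamma-z_j|>2b$ for $j=1,2,3$.*

**Proof:** Suppose that $\gamma$ comes within $2b$ of $z:=z_1$. Let $m$ be the mass belonging to $z$, let $\theta$ be the angle of the triangle at $z$, and put $\ell:=V^{-1/2}$.

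Let $p$ be the first point with $|p-z|=\ell$ on the arc from $y_3$ to $y_1$. Let $q$ be the last such point on the arc from $y_1$ to $y_2$. By (3.1), the piece $\gamma_0$ from $p$ to $q$ lies in $B_{C\ell}(z)$, and the directions of $p-z$ and $q-z$ differ from $-\tau_3$ and $\tau_1$ by $O(V^{-1/4})$. The angle from $p-z$ to $q-z$, measured through $\omega_1$, is therefore
$$
\Theta=2\pi-\theta+o(1).
$$
The rest of $\gamma$ avoids $B_\ell(z)$. By Assertion 1 it does not meet the ray $z+\mathbb R_+\omega_1$.

Put $n(r):=\sqrt{V^2+2m/r}$. We have $A(\gamma_0)\ge\int\sqrt{V^2+2\phi}\,|\dot\gamma_0|\,dt$, and $\gamma_0$ passes twice between the radii $\ell$ and $2b$. By (2.3),
$$
A(\gamma_0)\ge2\int_{2b}^\ell n(r)\,dr-O(V^{-3/2}). \tag{3.2}
$$

We construct a better piece $\gamma_1$. Let $r_1:=\beta_1V^{-2}$, with $\beta_1>2\beta$. The path $\gamma_1$ runs radially from $p$ to the circle of radius $r_1$ about $z$, turns through the angle $\Theta$, and runs radially to $q$.

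For the turn we use Levi-Civita's variable $\zeta$, given by $x-z=\zeta^2$ in complex notation, and follow a straight chord in the $\zeta$-plane. This chord subtends the angle $\Theta/2<\pi$ in the circle $|\zeta|=\sqrt{r_1}$. Its length is $2\sqrt{r_1}\sin(\Theta/4)$, and on it $|x-z|\ge r_1\cos^2(\Theta/4)$. Along the chord,
$$
n\,|dx|=2\sqrt{V^2|\zeta|^2+2m}\;|d\zeta|\le2\sqrt{\beta_1+2m}\;|d\zeta| .
$$
Since $n(r)\ge\sqrt{2m/r}$, we obtain
$$
2\int_{2b}^\ell n\,dr-\int_{\gamma_1}n\,|dx|\ \ge\ \frac4V\Bigl(\sqrt{2m}\,\bigl(\sqrt{\beta_1}-\sqrt{2\beta}\bigr)-\sqrt{\beta_1(\beta_1+2m)}\,\sin\frac\Theta4\Bigr). \tag{3.3}
$$
Here $\sin(\Theta/4)$ is bounded away from $1$. We choose first $\beta_1$ and then $\beta$ small, depending only on the masses and on the angles of the triangles. Then the right hand side of (3.3) is at least $c/V$ for some $c>0$, and $|\gamma_1-z|\ge4b$.

We traverse $\gamma_1$ with speed $n(|x-z|)$. Its duration $T_1$ is comparable to $\ell/V=V^{-3/2}$, and
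$$
K(\gamma_1)+\int\frac{m\,dt}{|\gamma_1-z|}=\int_{\gamma_1}n\,|dx|,\qquad\int\frac{dt}{|\gamma_1-z|}\le\frac{C\log V}V .
$$
To control the potential of the stream we spread $\gamma_1$ by Lemma 2.1 with $r:=V^{-9/4}$, which keeps its end points fixed. The mean of $A$ then exceeds $\int_{\gamma_1}n\,|dx|$ by at most the sum of the following terms:

- $Cr^2/T_1\le CV^{-3}$, from $K$;
- $CV^{-5/4}\log V$, from the body at $z$, by (2.3) and $r/b\le CV^{-1/4}$;
- $CT_1\le CV^{-3/2}$, from the other bodies;
- $C|\rho_\mu|\,T_1/r\le CV^{-5/4}$, from the stream.

All of these are $o(1/V)$. By (3.2) and (3.3), one of the spread pieces has smaller action $A$ than $\gamma_0$.

We replace $\gamma_0$ by this piece. The piece is homotopic to $\gamma_1$ in $\Pi\setminus\{z\}$, and $\gamma_1$ crosses the ray $z+\mathbb R_+\omega_1$ exactly once. So the new closed path has winding number $\pm1$ about $z$. Its winding numbers about the other vertices are unchanged.

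We do the same at each vertex to which $\gamma$ comes within $2b$. The result is a path $\gamma'\in\Lambda_\alpha$ with $|\gamma'-x_i|>b$ for all $i$ and $A(\gamma')<A(\gamma)$. This contradicts Lemma 2.2 (c), and the proof of Proposition 3.1 is complete. $\bullet$

## 4 Minimizers solve the Vlasov equation

Let $O:=\mathbb R^3\setminus\{x_1,\dots,x_N\}$ in Case I, and $O:=\{x\in\Pi\mid|x-x_i|>b\text{ for all }i\}$ in Case II. We call a smooth vector field $\xi:Z\to Z$ *allowed* if, in Case I, it has compact support in $O$. In Case II every such field is allowed.

**Proposition 4.1.** *Let $V$ be large and let $\mu$ be a minimizer.*

(a) *For every allowed $\xi$,*
$$
\int v\cdot D\xi\,v\,df_\mu+\int\xi\cdot\nabla\phi_\sigma\,d\rho_\mu=\frac12\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}\,d\rho_\mu(x)\,d\rho_\mu(y). \tag{4.1}
$$

(b) *In Case I, $\rho_\mu\in L^2_{loc}(O)$. In Case II, $\rho_\mu$ has a surface density $\Sigma\in H^{1/2}(\Pi)$.*

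(c) *Almost every path solves $\ddot\gamma=\nabla\phi(\gamma)$ and $|\dot\gamma|^2=V^2+2\phi(\gamma)$. This holds on $]0,T[$ in Case I and on $\mathbb R/T\mathbb Z$ in Case II.*

(d) *The measure $f_\mu$ satisfies (2.1) with $U=-\phi$. In Case I this holds for $\psi\in C^1_c(O\times\mathbb R^3)$. In Case II it holds for all $\psi\in C^1(\mathbb R^6)$; here $f_\mu$ has compact support, and $\nabla U\in L^1(\rho_\mu)$ is given by the principal value.*

Constants in this section may depend on $V$.

**Assertion 1:** *Parts (a) and (b) hold.*

**Proof:** Let $\mu_h$ be the image of $\mu$ under $\gamma\mapsto\gamma+h\xi(\gamma)$. By Proposition 3.1 it is admissible for small $|h|$.

The function $h\mapsto\mathcal A(\mu_h)$ is twice continuously differentiable. Indeed, $K$ is quadratic in $h$, and $\phi_\sigma$ is smooth where the paths are moved. The derivatives in $h$ of $|x-y+h(\xi(x)-\xi(y))|^{-1}$ are bounded by $C/|x-y|$, which is integrable against $\rho_\mu\otimes\rho_\mu$.

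The first derivative vanishes at $h=0$, and this is (4.1). Hence, by Lemma 2.2 (b),
$$
\frac12D(\rho_{\mu_h}-\rho_\mu)\le\mathcal A(\mu_h)-\mathcal A(\mu)\le Ch^2 .
$$
We divide by $h^2$. The Fourier transform of $(\rho_{\mu_h}-\rho_\mu)/h$ converges pointwise to that of $-\mathrm{div}(\xi\rho_\mu)$. Fatou's lemma gives
$$
\int_{\mathbb R^3}\frac{|k\cdot\widehat{\xi\rho_\mu}(k)|^2}{|k|^2}\,dk<\infty. \tag{4.2}
$$

In Case I we take for $\xi$ the three coordinate vectors times a cut-off $\eta\in C_c^\infty(O)$. Summing (4.2) gives $\eta\rho_\mu\in L^2$.

In Case II we take the two coordinate vectors of $\Pi$. The transform $\hat\rho_\mu$ depends only on $k'=(k_1,k_2)$, and integration over $k_3$ gives $\int|k'|\,|\hat\rho_\mu(k')|^2dk'<\infty$. Since $\hat\rho_\mu$ is bounded, this proves (b). $\bullet$

**Assertion 2:** *Part (c) holds.*

**Proof:** The restriction of $\phi$ to $O$ is continuous and lies in $W^{1,4}_{loc}(O)$. In Case I this follows from $H^2_{loc}\subset W^{1,6}_{loc}$. In Case II we have $\Sigma\in H^{1/2}\subset L^4$, and the tangential derivatives of $\phi_{\rho_\mu}$ are multiples of the Riesz transforms of $\Sigma$; cf. [St].

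Since $4>\dim Z$, the function $\phi$ is differentiable a.e. in $O$; cf. [EG]. By Morrey's inequality and the maximal theorem, every compact set $O'\subset O$ carries a function $g\in L^4(O')$ such that
$$
|\phi(x+y)-\phi(x)|\le g(x)\,|y|\quad\text{for a.e. }x\in O'\text{ and all small }y\in Z .
$$
One can take for $g$ a multiple of the $2/7$-th power of the local maximal function of $|\nabla\phi|^{7/2}$.

By (b), $\rho_\mu$ has a locally square integrable density, so $g\in L^1(O',\rho_\mu)$. We exhaust $O$ by such sets and recall the definition of $\rho_\mu$. It follows that for $\mu$-a.e. $\gamma$ the function $\phi$ is differentiable at $\gamma(t)$ for a.e. $t$, and that $g(\gamma(t))$ is locally integrable in $t$.

Let $u$ be a smooth $Z$-valued function of $t$, compactly supported in $]0,T[$ in Case I and periodic in Case II. By Proposition 3.1, $\gamma+hu$ is a competitor in Lemma 2.2 (c) for small $|h|$. By dominated convergence $A(\gamma+hu)$ is differentiable at $h=0$. Therefore
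$$
\int\bigl(\dot\gamma\cdot\dot u+\nabla\phi(\gamma)\cdot u\bigr)\,dt=0 .
$$
So $\dot\gamma$ is locally absolutely continuous, and $\ddot\gamma=\nabla\phi(\gamma)$.

Finally we reparametrize $\gamma$ by $dt'=(1+h\eta(t))\,dt$, where $\eta$ is any bounded function. This is permitted because the duration is free. The derivative of $A$ at $h=0$ is $\frac12\int\eta\,(V^2+2\phi(\gamma)-|\dot\gamma|^2)\,dt$, and it vanishes. This is the second equation. $\bullet$

**Assertion 3:** *Part (d) holds.*

**Proof:** In Case II the potential $\phi$ is bounded on $\Pi$. By (c) the velocities are bounded, so $f_\mu$ has compact support.

For $x\in\Pi$ the principal value in the definition of $\nabla U$ has no normal component, since $\rho_\mu$ is supported in $\Pi$ and $\sigma$ is symmetric. Its tangential part exists a.e. and equals the tangential gradient of $-\phi$, by the pointwise convergence of the truncated Riesz transforms [St]. It lies in $L^4(\Pi)$ and hence in $L^1(\rho_\mu)$. In Case I, $\nabla U$ is locally in $L^1(\rho_\mu)$ on $O$ by (b).

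Let $\psi$ be a test function as stated. By (c), for almost every path and for both signs,
$$
\int_0^T\bigl(v\cdot\nabla_x\psi+\nabla\phi\cdot\nabla_v\psi\bigr)(\gamma,\pm\dot\gamma)\,dt=\pm\int_0^T\frac d{dt}\,\psi(\gamma,\pm\dot\gamma)\,dt=0 .
$$
The last equality holds in Case I because $\psi(\gamma,\pm\dot\gamma)$ vanishes near the ends of the path, and in Case II by periodicity. Integration against $\mu$ gives (2.1), and the proof of Proposition 4.1 is complete. $\bullet$
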